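\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\begin{document}
\raggedbottom
\title[A short proof of the classification of fast reaction limits]
{A short proof of the classification of fast reaction limits
with four reaction exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsukamoto recently classified the fast reaction limits of a system
with one diffusing component, one immobile component and four
reaction exponents. We give a simpler proof of the full
classification, for Dirichlet and for Neumann conditions.
The main observation is that a term discarded from the energy
identity shows where the reaction takes place. Chebyshev's
inequality for this term yields both the heat limit and the limit
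with memory. Two elementary barriers, each a power of a quadratic
function on a ball, replace an iteration of decay estimates and
an earlier positivity theorem.
\end{abstract}
\maketitle

\section{Introduction}

Two substances that react much faster than they diffuse tend to
occupy separate regions. One then asks what becomes of the interface
between these regions as the reaction rate $k$ tends to infinity.
We are concerned with this question for the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu_k=\Delta u_k-ku_k^{m_1}v_k^{m_2},\\
\partial_tv_k=-ku_k^{m_3}v_k^{m_4},
\end{cases}
\qquad m_1,m_2,m_3,m_4\ge1,
\end{equation}
posed in a bounded connected $C^2$ domain $\Omega\subset\mathbb R^N$.

If the two reaction terms are proportional, they can be eliminated,
and the limit is a Stefan problem. This goes back to Hilhorst,
van der Hout and Peletier \cite{HHP96,HHP97}.
Iida, Monobe, Murakawa and Ninomiya \cite{IMMN} varied one exponent
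at a time and found that the interface may also vanish at once or
stay at rest. Tsukamoto enlarged the known ranges of these two
behaviors \cite{Tdis,Tstat,Tvan} and discovered exponents for which
a memory term survives in the limit \cite{Tpers}.
The classification for all exponents was then obtained in
\cite{Tclass}. As far as we know, the proof given there, which relies
on the main theorem of \cite{Tpers}, is the only one available.

Our aim is to prove the same classification more simply.
We first fix the setting, which is that of \cite{Tclass}.
The data satisfy
\begin{equation}\label{eq:data}
0\le u_0,v_0\in C(\overline\Omega),\qquad u_0v_0=0,\qquad
u_0\not\equiv0,\qquad v_0\not\equiv0.
\end{equation}
The boundary condition, the same for all $k$, is either
\begin{equation}\label{eq:bc}
u_k=0\qquad\text{or}\qquad\partial_\nu u_k=0
\qquad\text{on }\partial\Omega\times(0,\infty),
\end{equation}
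and in the first case $u_0$ is required to vanish on $\partial\Omega$.
For fixed $k>0$ there is exactly one global nonnegative solution with
data $(u_0,v_0)$ such that
\begin{equation}\label{eq:regularity}
\begin{aligned}
u_k&\in C([0,\infty);C(\overline\Omega))
\cap C^1((0,\infty);C(\overline\Omega))
\cap C((0,\infty);W^{2,p}(\Omega)),\\
v_k&\in C^1([0,\infty);C(\overline\Omega))
\end{aligned}
\end{equation}
for all $N<p<\infty$; see \cite[Theorem~2.1]{Tpers}.
This standard fact is the only result on \eqref{eq:system} that we
use without proof.

Write $Q_T=\Omega\times(0,T)$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$,
and put
\begin{gather*}
\delta=m_1-m_3,\qquad \sigma=m_2-m_4+1,\qquad
D=\{x\in\Omega:v_0(x)>0\},\\
R_k=ku_k^{m_1}v_k^{m_2},\qquad
A_w(x,t)=\int_0^tw(x,s)^{m_3}\,ds\quad(w\ge0).
\end{gather*}
Let $X=H_0^1(\Omega)$ in the Dirichlet case and $X=H^1(\Omega)$ in the
Neumann case. Let $X_D=\{\phi\in X:\phi=0\text{ a.e. in }D\}$ and
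\[
\mathcal W_T=C([0,T];L^2(\Omega))\cap L^2(0,T;X)\cap
\bigcap_{0<\tau<T}H^1(\tau,T;L^2(\Omega)).
\]
There are four possible limits. In their definitions, each condition
is imposed for all $T>0$.

The \emph{heat solution} $H$ solves $\partial_tH=\Delta H$ with
$H(0)=u_0$ and the chosen boundary condition.

The \emph{fixed-domain solution} is the function $U_D\in\mathcal W_T$
that vanishes a.e. on $D\times(0,T)$ and satisfies $U_D(0)=u_0$ and
\begin{equation}\label{eq:fixed}
\int_\Omega(U_D(t)-u_0)\phi+\iint_{Q_t}\nabla U_D\cdot\nabla\phi=0
\qquad(\phi\in X_D,\ t\ge0).
\end{equation}

For $\sigma>0$, the \emph{Stefan solution} is the function
$E\in L^\infty(Q_T)$ with $E_+=\max\{E,0\}\in L^2(0,T;X)$ and
\begin{equation}\label{eq:stefan}
\iint_{Q_T}\bigl(-E\,\partial_t\phi+\nabla E_+\cdot\nabla\phi\bigr)
=\int_\Omega\Bigl(u_0-\frac{v_0^\sigma}{\sigma}\Bigr)\phi(0)
\end{equation}
whenever $\phi\in C^1([0,T];X)$ and $\phi(T)=0$.
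We check below that $U_D$ and $E$ exist and are unique.

Finally, let $\sigma=0$ and $\delta>0$. Put
$\mathcal F[w]=w^{m_1}/(m_2A_w)$ where $x\in D$ and $A_w>0$, and
$\mathcal F[w]=0$ elsewhere. A weak solution of the
\emph{memory problem} is a nonnegative
$w\in\mathcal W_T\cap L^\infty(Q_T)$ such that $w(0)=u_0$,
$\mathcal F[w]\in L^1(Q_T)$ and
\begin{equation}\label{eq:memory}
\iint_{Q_T}\bigl(-w\,\partial_t\varphi+\nabla w\cdot\nabla\varphi
+\mathcal F[w]\varphi\bigr)=\int_\Omega u_0\varphi(0)
\end{equation}
for all $\varphi\in C^\infty(\overline{Q_T})$ that vanish at $t=T$ and,
in the Dirichlet case, on $\partial\Omega\times[0,T]$.
It is the \emph{greatest} one if it dominates every weak solution a.e.

The two statements below are Theorems~1.1 and~1.2 of \cite{Tclass}.

\begin{theorem}\label{thm:main}
Under \eqref{eq:data} and \eqref{eq:bc}, there is a function $u$ such
that, for all $0<\tau<T$ and $1\le r<\infty$, we have $u_k\to u$ in
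$C([0,T];L^r(\Omega))$ as $k\to\infty$, together with the following.
\begin{enumerate}
\item[(i)] Let $\sigma>0$ and $\delta>0$. Then $u=H$, $R_k\to0$ in
$L^1(Q_T)$, and $v_k\to0$ in $C([\tau,T];L^r(\Omega))$.

\item[(ii)] Let $\sigma>0$ and $\delta=0$. Then $u=E_+$, and
$v_k^\sigma/\sigma\to(-E)_+$ weakly-$*$ in $L^\infty(Q_T)$.

\item[(iii)] Let $\delta<0$, or $\sigma=\delta=0$, or $\sigma<0$.
Then $u=U_D$ and
\begin{equation}\label{eq:localzero}
\sup_{K\times[0,T]}u_k\to0\qquad\text{for each compact }K\subset D.
\end{equation}
In $C([0,T];L^r(\Omega))$, $v_k$ tends to $v_0$ when $\delta<1$, and
to the function $V_*$ of Theorem~\ref{thm:rescaled} when $\delta=1$.
When $\delta>1$, it tends to zero in $C([\tau,T];L^r(\Omega))$.

\item[(iv)] Let $\sigma=0$ and $\delta>0$. Then the memory problem has
a greatest weak solution, namely $u$, and $v_k\to0$ a.e. on
$(D\times(0,\infty))\cap\{A_u>0\}$. For $\delta\ge1$ we also have
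$v_k\to0$ in $C([\tau,T];L^r(\Omega))$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rescaled}
Let $\sigma<0$ and $\delta=1$. As functions of $k$, the rescaled
component $W_k=k^{1/m_3}u_k$ is nondecreasing and $v_k$ is
nonincreasing. They converge, locally uniformly on $D\times[0,\infty)$,
to functions $W_*$ and $V_*$ related by
\begin{equation}\label{eq:Vstar}
V_*=\bigl(v_0^{1-m_4}+(m_4-1)A_{W_*}\bigr)^{-1/(m_4-1)}.
\end{equation}
On $D\times(0,\infty)$ we have $0<V_*<v_0$ and, in the weak sense,
\begin{equation}\label{eq:starsystem}
\partial_tW_*=\Delta W_*-W_*^{m_3+1}V_*^{m_2},\qquad
\partial_tV_*=-W_*^{m_3}V_*^{m_4}.
\end{equation}
The initial values in $D$ are $W_*(0)=0$ and $V_*(0)=v_0$.
Outside $D$ we set $V_*=0$.
\end{theorem}

The proof is simplified in three places.

First, the energy identity in \cite[Lemma~2.1]{Tclass} contains the
dissipation term $kv_k^{m_4-1}u_k^{m_3+1}R_k$, of which only the sign
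is used there. We keep this term. It shows that nearly all of the
reaction occurs where $kv_k^{m_4-1}u_k^{m_3+1}$ is bounded
(Lemma~\ref{lem:key}). This one fact replaces the cutoff argument of
\cite[Lemma~3.1]{Tclass}, and also the interpolation in time and the
Vitali argument of \cite[Lemma~4.1]{Tclass}.

Second, a single subsolution supported in a moving ball treats both
$\delta>1$ and the critical case with $\delta\ge1$
(Lemma~\ref{lem:lower}). For the latter case, \cite{Tclass} quotes
\cite[Theorem~1.1]{Tpers}, whose proof uses a one-dimensional barrier,
an annular barrier and a chain of balls. Our subsolution is the
classical one from the proof of the strong maximum principle in slanted
cylinders \cite{IKO}. As in \cite[Lemma~3.1]{Tpers}, its memory is
estimated on a short time interval.

Third, for $\sigma<0$ we apply to all $\delta\le1$ the barrier of
Keller--Osserman type \cite{Keller,Osserman} that \cite{Tclass} uses
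for $\delta=1$. One computation at a contact point
(Lemma~\ref{lem:upper}) removes the absorption estimates of
\cite[Lemma~3.2]{Tclass}, the iteration of decay rates, and the
separate case $m_1=1$.

The remaining steps are short and mostly follow \cite{Tclass}.
These are the basic estimates, the compactness, the case
$\sigma=\delta=0$, the scalings in $k$, and the use of comparison to
obtain maximality. The propagation results in
\cite[Theorems~1.3 and~1.4]{Tclass} are not part of the classification
and are not reproved here, although we recover the strong convergence
of $R_k$ stated there.

Section~\ref{sec:common} collects the tools shared by several regimes.
Parts (i)--(iii) and Theorem~\ref{thm:rescaled} are proved in
Section~\ref{sec:noncritical}, and part (iv) in
Section~\ref{sec:critical}.

\section{Common estimates}\label{sec:common}

Constants denoted by $C$ or $c$ never depend on $k$.
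Put $M=\|u_0\|_\infty$, $A_k=A_{u_k}$ and $q=m_4-1$, so that
$\sigma=m_2-q$. The maximum principle gives $0\le u_k\le H\le M$.
Solving the second equation of \eqref{eq:system}, we find
\begin{equation}\label{eq:V}
v_k=V(x,kA_k),\qquad
V(x,a)=\begin{cases}
v_0(x)\bigl(1+qv_0(x)^qa\bigr)^{-1/q}&q>0,\\
v_0(x)e^{-a}&q=0.
\end{cases}
\end{equation}
As a function of $a\ge0$, $V$ is nonincreasing, is Lipschitz uniformly
in $x$, and tends to zero at infinity. It vanishes exactly when
$x\notin D$. The system thus reduces to
\begin{equation}\label{eq:scalar}
\partial_tu_k-\Delta u_k+\mathcal R_k[u_k]=0,\qquad
\mathcal R_k[w]=kw^{m_1}V(x,kA_w)^{m_2}.
\end{equation}
For $x\in D$ we define $S_k$, and rewrite $R_k$, by
\begin{equation}\label{eq:S}
S_k=\frac1{kv_k^q}=\frac1{kv_0^q}+qA_k,\qquad
R_k=\frac{u_k^{m_1}v_k^\sigma}{S_k}.
\end{equation}

Two elementary facts will be used repeatedly. Any bounded $w\ge0$
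vanishes a.e. on $\{A_w=0\}$. Also, $v_k$ is uniformly bounded and
nonincreasing in $t$. Hence $v_k\to v_0$ in $C([0,T];L^r(\Omega))$ as
soon as $v_k(T)\to v_0$ in measure, and $v_k\to0$ in
$C([\tau,T];L^r(\Omega))$ as soon as $v_k(\tau)\to0$ in measure.

The form $\int_\Omega|\nabla\phi|^2$ on $X_D$ is closed and
nonnegative, so it defines a self-adjoint operator $\mathcal A\ge0$ on
the $L^2$-closure of $X_D$. This closure contains $u_0$, because
$C_c^\infty(\Omega\cap\{u_0>0\})\subset X_D$. By the spectral theorem,
$U_D(t)=e^{-t\mathcal A}u_0$ is a fixed-domain solution.
Uniqueness follows on testing the difference of two solutions with
itself.

\begin{lemma}\label{lem:energy}
For all $k,T>0$ we have $U_D\le u_k$ and
\begin{gather}
\iint_{Q_T}R_k\le\int_\Omega(u_0-u_k(T))\le\|u_0\|_1,
\label{eq:mass}\\
T\|\nabla u_k(T)\|_2^2+\iint_{Q_T}
\Bigl(|\nabla u_k|^2+t|\partial_tu_k|^2
+t\,kv_k^qu_k^{m_3+1}R_k\Bigr)\le C,
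\label{eq:energy}
\end{gather}
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
For $t>0$ the function $\xi=(U_D-u_k)_+$ belongs to $X_D$.
It is therefore a test function for both $U_D$ and $u_k$, and
$R_k\xi=0$. Subtracting gives $\frac d{dt}\|\xi\|_2^2\le0$, so $\xi=0$.
To get \eqref{eq:mass}, integrate the equation for $u_k$ and note that
$\partial_\nu u_k\le0$ under either boundary condition.

Consider the energy
\[
\mathcal E(t)=\int_\Omega
\Bigl(\frac12|\nabla u_k|^2+\frac{u_kR_k}{m_1+1}\Bigr).
\]
Testing with $u_k$ gives
$\iint_{Q_T}(|\nabla u_k|^2+u_kR_k)\le\frac12\|u_0\|_2^2$, and hence
$\int_0^T\mathcal E\le\frac14\|u_0\|_2^2$.
By \eqref{eq:regularity}, difference quotients show that
$\frac d{dt}\frac12\|\nabla u_k\|_2^2=-\int_\Omega\Delta u_k\,\partial_tu_k$.
The two equations of \eqref{eq:system} then yield
\[
-\mathcal E'=\int_\Omega\Bigl(|\partial_tu_k|^2
+\frac{m_2}{m_1+1}\,kv_k^qu_k^{m_3+1}R_k\Bigr).
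\]
Since $\mathcal E$ is nonincreasing and integrable,
$t\mathcal E(t)\to0$ as $t\downarrow0$. Thus
$T\mathcal E(T)-\int_0^Tt\mathcal E'=\int_0^T\mathcal E$, and
\eqref{eq:energy} follows.
\end{proof}

As maps into $L^2(\Omega)$, the functions $u_k$ are equicontinuous at
each $t>0$ by \eqref{eq:energy}, and at $t=0$ because
$U_D\le u_k\le H$. For $t>0$, $u_k(t)$ is bounded in $H^1(\Omega)$.
We apply the Rellich and Arzel\`a--Ascoli theorems, the bound
$u_k\le M$, and a diagonal argument. Every sequence $k\to\infty$ then
has a subsequence along which, for all $T$ and all finite $r$,
\begin{equation}\label{eq:compact}
u_k\to u\quad\text{in }C([0,T];L^r(\Omega)),\quad
\text{weakly in }L^2(0,T;X),\quad\text{and a.e.}
\end{equation}
Here $0\le u\le M$, $u(0)=u_0$, and $u\in\mathcal W_T$ by
\eqref{eq:energy}. Dominated convergence and \eqref{eq:V} show that,
for a.e. $x$ and all $t$,
\begin{equation}\label{eq:consumed}
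A_k(x,t)\to A_u(x,t),\qquad\text{and}\qquad
v_k(x,t)\to0\ \text{ if }A_u(x,t)>0.
\end{equation}
Below, $u$ denotes any such subsequential limit. The limits we identify
do not depend on the subsequence, so norm and weak-$*$ convergence of
the whole family follow automatically.

The next lemma uses the last term in \eqref{eq:energy}.
Sets defined by inequalities for $S_k$ or $v_k$ are understood as
subsets of $D\times(0,T)$.

\begin{lemma}\label{lem:key}
Let $T>0$.
\begin{enumerate}
\item[(a)] If $\delta>0$ and $\sigma\ge0$, then
$\displaystyle\lim_{h\downarrow0}\,\sup_{k>0}\iint_{\{S_k\le h\}}R_k=0$.
\item[(b)] If $\delta<0$, then $v_k(T)\to v_0$ in $L^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $L>0$ let $G=\{u_k^{m_3+1}>LS_k\}$.
Use \eqref{eq:mass} and $U_D\le u_k$ up to the time $L^{-1/2}$.
After that time we have $t\,kv_k^qu_k^{m_3+1}\ge L^{1/2}$ on $G$, and
we use \eqref{eq:energy}. This gives, for all $k$,
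\begin{equation}\label{eq:chebyshev}
\iint_GR_k\le\omega(L):=\|u_0-U_D(L^{-1/2})\|_1+CL^{-1/2},
\end{equation}
and $\omega(L)\to0$ as $L\to\infty$.
With $\alpha=|\delta|/(m_3+1)$, we have
$u_k^{|\delta|}\le(LS_k)^\alpha$ outside $G$.

(a) Outside $G$, \eqref{eq:S} gives
\[
R_k\le L^\alpha S_k^{\alpha-1}u_k^{m_3}v_k^\sigma
=\begin{cases}
L^\alpha S_k^\alpha\,\partial_t(-v_k^\sigma/\sigma)&\sigma>0,\\
L^\alpha\,\partial_t(S_k^\alpha)/(\alpha m_2)&\sigma=0.
\end{cases}
\]
For fixed $x$, the times at which $S_k\le h$ form an interval.
In both cases the integral of the right-hand side over this interval is
at most $C(Lh)^\alpha$. Therefore
$\iint_{\{S_k\le h\}}R_k\le\omega(L)+C(Lh)^\alpha$.
Now take $L=h^{-1/2}$.

(b) Let $\eta>0$. On $\{v_k\ge\eta\}$ we have $S_k\le1/(k\eta^q)$ and
\[
|\partial_tv_k|=v_k^{1-\sigma}u_k^{|\delta|}R_k
\le C_\eta u_k^{|\delta|}R_k.
\]
Once $v_k$ is below $\eta$, it can decrease by at most $\eta$.
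By \eqref{eq:chebyshev} and \eqref{eq:mass},
\[
\|v_0-v_k(T)\|_1\le\eta|\Omega|+C_\eta M^{|\delta|}\omega(L)
+C_\eta\Bigl(\frac L{k\eta^q}\Bigr)^\alpha\|u_0\|_1.
\]
Let $k\to\infty$, then $L\to\infty$, and finally $\eta\downarrow0$.
\end{proof}

Call a nonnegative $w\in\mathcal W_T\cap L^\infty(Q_T)$ a
\emph{subsolution} of \eqref{eq:scalar} if $w(0)\le u_0$ and
\[
\iint_{Q_T}\bigl(\varphi\,\partial_tw+\nabla w\cdot\nabla\varphi
+\mathcal R_k[w]\varphi\bigr)\le0
\]
for all $0\le\varphi\in C^\infty(\overline{Q_T})$ that vanish near $t=0$,
near $t=T$ and, in the Dirichlet case, near $\partial\Omega$.
Since $\mathcal R_k[w]$ is bounded, the inequality extends by density
to all $0\le\varphi\in L^2(0,T;X)$ that vanish near $t=0$.
The following is a scalar form of the comparison arguments in
\cite{Tpers,Tclass}.

\begin{lemma}\label{lem:comparison}
Every subsolution $w$ of \eqref{eq:scalar} satisfies $w\le u_k$ a.e.
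in $Q_T$.
\end{lemma}

\begin{proof}
Put $\xi=(w-u_k)_+$ and $I(t)=\int_0^t\xi\,ds$.
The function $V^{m_2}$ is nonincreasing and Lipschitz in $a$.
Hence, on $\{w>u_k\}$,
\[
\mathcal R_k[u_k]-\mathcal R_k[w]
\le ku_k^{m_1}\bigl(V(x,kA_k)^{m_2}-V(x,kA_w)^{m_2}\bigr)
\le\Lambda I,
\]
where $\Lambda$ may depend on $k$ and $w$.
Test the difference of the two equations with $\xi$ on $(s,t)$ and let
$s\downarrow0$. We obtain
\[
\|\xi(t)\|_2^2\le2\Lambda\iint_{Q_t}\xi I=\Lambda\|I(t)\|_2^2
\le\Lambda T\int_0^t\|\xi\|_2^2\,ds,
\]
and Gronwall's inequality forces $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\delta\ge1$. For $k\ge1$ put $\varepsilon_k=1$ if $\sigma=0$, and
$\varepsilon_k=k^{-1/(m_1-1)}$ otherwise. Then
\begin{equation}\label{eq:lower}
\inf_{k\ge1}\varepsilon_k^{-m_3}A_k(x_1,t_1)>0
\qquad(x_1\in\Omega,\ t_1>0).
\end{equation}
If in addition $\sigma=0$ or $\delta>1$, then $v_k\to0$ in
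$C([\tau,T];L^r(\Omega))$ for all $0<\tau<T$ and all finite $r$.
\end{lemma}

\begin{proof}
Pick $x_0\in\Omega$ with $u_0(x_0)>0$, and a Lipschitz path
$\gamma\colon[0,t_1]\to\Omega$ that stays at $x_0$ until time $t_1/2$
and ends at $x_1$. Take $\rho>0$ so small that
$\overline{B_\rho(\gamma(t))}\subset\Omega$ for all $t$, and $u_0>0$ on
$\overline{B_\rho(x_0)}$. Define
\[
d(x,t)=\bigl(\rho^2-|x-\gamma(t)|^2\bigr)_+,\qquad
\phi=\eta e^{-\mu t}d^2,\qquad w=\varepsilon_k\phi.
\]
Here $\eta>0$ is fixed so that $\phi(0)\le u_0$ and $\eta\rho^4\le1$,
and $\mu>0$ will be chosen below. In particular $\phi\le1$.
We claim that
\begin{equation}\label{eq:claim}
\mathcal R_k[w]\le Cw/d\quad\text{on }\{d>0\},
\end{equation}
with $C$ independent of $k$ and $\mu$.

If $\sigma\ne0$, then $kw^{m_1-1}\le1$, so
$\mathcal R_k[w]\le\|v_0\|_\infty^{m_2}w$. This suffices, since
$d\le\rho^2$.

Let $\sigma=0$ and $d(x,t)>0$. We may assume $x\in D$, and then
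$t>t_1/2$. As $d$ is Lipschitz in time, there is
$0<c\le t_1/(2\rho^2)$, depending only on $\gamma$, $\rho$ and $t_1$,
such that $d(x,s)\ge d(x,t)/2$ for $t-cd(x,t)\le s\le t$.
For these $s$ we have $w(x,s)\ge w(x,t)/4$.
Hence $A_w\ge cd\,(w/4)^{m_3}$ at $(x,t)$, and \eqref{eq:V} gives
\[
\mathcal R_k[w]\le\frac{w^{m_1}}{m_2A_w}\le\frac{Cw^\delta}d
\le\frac{Cw}d.
\]
This proves \eqref{eq:claim}.

The function $d^2$ is Lipschitz in $t$ and $C^{1,1}$ in $x$, so it is
enough to check the subsolution inequality a.e. on $\{d>0\}$.
There $\Delta(d^2)=8\rho^2-(4N+8)d$ and $|\partial_t(d^2)|\le Cd$.
Together with \eqref{eq:claim}, this gives
\[
\partial_tw-\Delta w+\mathcal R_k[w]
\le\varepsilon_k\eta e^{-\mu t}\bigl(-\mu d^2+C_1d-8\rho^2\bigr),
\]
with $C_1$ independent of $k$ and $\mu$. The right-hand side is
nonpositive for $\mu=C_1^2/(32\rho^2)$.
By Lemma~\ref{lem:comparison} and continuity,
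$u_k\ge\varepsilon_k\phi$ on $\Omega\times[0,t_1]$.
Since $\phi(x_1,t_1)>0$, we obtain \eqref{eq:lower}.

Finally, $k\varepsilon_k^{m_3}$ equals $k$ if $\sigma=0$, and
$k^{(\delta-1)/(m_1-1)}$ otherwise. Under the additional hypothesis,
$kA_k(x,\tau)\to\infty$ for every $x\in\Omega$, and so
$v_k(x,\tau)\to0$.
\end{proof}

\section{Noncritical regimes}\label{sec:noncritical}

We start with the heat limit and the Stefan limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $h>0$. If $q=0$, the set $\{S_k>h\}$ is empty for $k\ge1/h$.
If $q>0$, then \eqref{eq:S} gives
$R_k\le M^{m_1}h^{-1}(kh)^{-\sigma/q}$ on this set.
In either case $\iint_{\{S_k>h\}}R_k\to0$.
Lemma~\ref{lem:key}(a) now shows that $R_k\to0$ in $L^1(Q_T)$.
Hence $u$ is a weak solution of the heat equation with datum $u_0$ and
the chosen boundary condition, that is, $u=H$.
Since $H>0$ in $\Omega\times(0,\infty)$, \eqref{eq:consumed} gives
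$v_k(\tau)\to0$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $z_k=v_k^\sigma/\sigma$. Then $\partial_t(u_k-z_k)=\Delta u_k$.
Along a further subsequence, $z_k$ has a weak-$*$ limit $z\ge0$.
By \eqref{eq:consumed}, $z=0$ a.e. on $\{A_u>0\}$, while $u=0$ a.e. on
$\{A_u=0\}$. Thus $E=u-z$ satisfies $E_+=u$ and $(-E)_+=z$, and
\eqref{eq:stefan} follows from \eqref{eq:compact}.

For uniqueness we use Oleinik's test function; see
\cite[Chapter~5]{Vazquez}. Given two solutions, put $\xi=E_1-E_2$ and
$\zeta=(E_1)_+-(E_2)_+$. By density we may take
$\phi(t)=\int_t^T\zeta\,ds$ in \eqref{eq:stefan}. Subtracting the two
identities gives
\[
\iint_{Q_T}\xi\zeta+\frac12\|\nabla\phi(0)\|_2^2=0.
\]
Since $\xi\zeta\ge\zeta^2$, we get $\zeta=0$.
Then $\iint_{Q_T}\xi\,\partial_t\phi=0$ for all test functions $\phi$,
and so $\xi=0$.
\end{proof}

For part (iii) we identify $u$ first and treat $v_k$ afterwards.

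\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) for $u_k$]
We show that $D'=\{x\in D:A_u(x,T)>0\}$ is a null set.
By \eqref{eq:consumed}, $v_k(T)\to0$ a.e. on $D'$.
If $\delta<0$, Lemma~\ref{lem:key}(b) therefore gives $|D'|=0$.
In the other two cases we have, on $D$,
\[
\begin{aligned}
\int_0^TR_k\,dt&=\log\frac{v_0}{v_k(T)}
&&\text{if }\sigma=\delta=0,\\
\int_0^TR_k\,dt&\ge kv_k(T)^{m_2}\int_0^Tu_k^{m_1}\,dt
=\frac{v_k(T)^\sigma}{S_k(T)}\int_0^Tu_k^{m_1}\,dt
&&\text{if }\sigma<0.
\end{aligned}
\]
At a.e. point of $D'$, $S_k(T)$ stays bounded and the last integral has
a positive limit. So in both cases $\int_0^TR_k\,dt\to\infty$ a.e. on
$D'$. Fatou's lemma and \eqref{eq:mass} give $|D'|=0$.

Thus $u=0$ a.e. on $D\times(0,T)$. Each $u_k$ satisfies the identity
\eqref{eq:fixed}, because $R_k\phi=0$ for $\phi\in X_D$.
By \eqref{eq:compact} so does $u$, and hence $u=U_D$.

Let $K\subset D$ be compact, and take $0\le\psi\in C_c^\infty(D)$ equal
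to $1$ near $K$. Since $\psi u_0=0$, Duhamel's formula for $\psi u_k$
reads
\begin{equation}\label{eq:duhamel}
\psi u_k=\Gamma*(u_k\Delta\psi-\psi R_k)
-2\sum_{j=1}^N\partial_j\Gamma*(u_k\partial_j\psi),
\end{equation}
where $\Gamma$ is the heat kernel of $\mathbb R^N$ and $*$ is
convolution over $\mathbb R^N\times(0,t)$.
The term containing $R_k$ is nonpositive. The derivatives of $\psi$
vanish near $K$, and $\Gamma$ and $\nabla\Gamma$ are bounded away from
$x=0$. Consequently
\[
\sup_{K\times[0,T]}u_k\le C\iint_{D\times(0,T)}u_k\to0,
\]
which is \eqref{eq:localzero}.
\end{proof}

From now on we write $W_k=k^{1/m_3}u_k$ for every $\delta$, so that
$v_k=V(x,A_{W_k})$.

\begin{lemma}\label{lem:upper}
Let $\sigma<0$ and $T>0$, and let $K\subset D$ be compact.
If $\delta=1$, then $W_k$ is bounded on $K\times[0,T]$ uniformly in $k$.
If $\delta<1$, then $W_k\to0$ uniformly on $K\times[0,T]$.
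\end{lemma}

\begin{proof}
It suffices to consider $K=\overline{B_{\rho/2}(x_0)}$, where
$B=B_\rho(x_0)$ has its closure in $D$.
Put $\lambda=1-m_2/q\in(0,1)$ and $\beta=2/(m_3\lambda)$.
For $b>0$ define, on $B$,
\[
d=\rho^2-|x-x_0|^2,\qquad\Phi=b\,d^{-\beta}.
\]
Then $\Delta\Phi\le C\Phi d^{-2}$. Here and below $C$ is independent of
$b$ as well as of $k$.

Suppose that $W_k<\Phi$ fails somewhere in $B\times[0,T]$.
The function $W_k$ is bounded and vanishes on $B$ at $t=0$, whereas
$\Phi$ blows up at $\partial B$. Hence there is a first contact point
$(x,t)$: we have $t>0$, $W_k(x,t)=\Phi(x)$, and $W_k\le\Phi$ on
$B\times[0,t]$. At this point $\partial_tW_k\ge0$ and
$\Delta W_k\le\Delta\Phi$. (By the equation, $\Delta W_k$ is continuous.
If the last inequality failed, $W_k(t)-\Phi$ would be strictly
subharmonic near its maximum point.) Therefore, at $(x,t)$,
\[
u_k^{\delta-1}\Phi^{m_3+1}v_k^{m_2}
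=k^{1/m_3}R_k=\Delta W_k-\partial_tW_k\le C\Phi d^{-2}.
\]
Since $W_k\le\Phi$ up to time $t$, we also have there
\[
v_k^{-q}=v_0^{-q}+qA_{W_k}\le v_0^{-q}+qT\Phi^{m_3}
\le C(1+b)^{m_3}d^{-\beta m_3}.
\]
Insert the second estimate into the first. The powers of $d$ cancel
because $\beta m_3\lambda=2$, and we are left with
\begin{equation}\label{eq:contact}
\frac{b^{m_3}}{(1+b)^{m_3(1-\lambda)}}\le Cu_k(x,t)^{1-\delta}.
\end{equation}
If $\delta=1$, then \eqref{eq:contact} is false for all $k$ once $b$ is
large. If $\delta<1$, then by \eqref{eq:localzero} it is false for any
given $b>0$ once $k$ is large. In these situations there is no contact
point, so $W_k\le b(3\rho^2/4)^{-\beta}$ on $K\times[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) for $v_k$, $\delta\ne1$]
Lemma~\ref{lem:key}(b) covers $\delta<0$, and Lemma~\ref{lem:lower}
covers $\delta>1$. If $\sigma<0$ and $0\le\delta<1$, then
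$A_{W_k}(T)\to0$ on $D$ by Lemma~\ref{lem:upper}, so $v_k(T)\to v_0$
pointwise.

The remaining case is $\sigma=\delta=0$, where $-\partial_tv_k=v_kR_k$.
Testing the equation for $u_k$ with $0\le\psi\in C_c^\infty(D)$ and
using \eqref{eq:localzero}, we find
\[
\int_\Omega\psi\,(v_0-v_k(T))\le\|v_0\|_\infty\iint_{Q_T}\psi R_k
\le\|v_0\|_\infty\iint_{Q_T}u_k\Delta\psi\to0.
\]
Hence $v_k(T)\to v_0$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rescaled} and of
Theorem~\ref{thm:main}(iii) for $v_k$, $\delta=1$]
Let $0<j<k$, $\theta=(j/k)^{1/m_3}$ and $w=\theta u_j$.
Then $kA_w=jA_j$ and, as $m_1=m_3+1$, $\mathcal R_k[w]=\theta R_j$.
So $w$ solves \eqref{eq:scalar}, and $w(0)\le u_0$.
Lemma~\ref{lem:comparison} gives $w\le u_k$, that is, $W_j\le W_k$.
It follows that $v_k\le v_j$. By Lemma~\ref{lem:upper}, $W_k$ increases
to a finite limit $W_*$ on $D\times[0,\infty)$.

The same lemma bounds $W_k$ and $k^{1/m_3}R_k=W_k^{m_3+1}v_k^{m_2}$ on
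compact subsets of $D\times[0,T]$. After multiplication by $k^{1/m_3}$,
\eqref{eq:duhamel} expresses $\psi W_k$ through convolutions of
uniformly bounded functions with the fixed kernels
$\Gamma,\partial_j\Gamma\in L^1(\mathbb R^N\times(0,T))$.
Translations are continuous in $L^1$, so the functions $\psi W_k$ are
equicontinuous. Hence $W_k\to W_*$ and
$v_k\to V_*:=V(x,A_{W_*})$ locally uniformly on $D\times[0,\infty)$.

This gives \eqref{eq:Vstar} and the initial values. It also gives
\eqref{eq:starsystem}, which every pair $(W_k,v_k)$ satisfies.
Since $\varepsilon_k^{-m_3}=k$ in the present case, \eqref{eq:lower}
shows that $0<A_{W_*}<\infty$ on $D\times(0,\infty)$. Thus $0<V_*<v_0$
there. Finally, $\sup_{0\le t\le T}|v_k-V_*|$ is at most $v_0$ and tends
to zero at each $x\in\Omega$. Dominated convergence yields $v_k\to V_*$
in $C([0,T];L^r(\Omega))$.
\end{proof}

\section{The critical regime}\label{sec:critical}

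Let $\sigma=0$ and $\delta>0$. Then $q=m_2$ and $R_k=u_k^{m_1}/S_k$ on
$D$. The only obstacle to passing to the limit is that $S_k$ may be
small, and Lemma~\ref{lem:key}(a) lets us truncate it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
For $h>0$ define
\[
R_k^h=\frac{u_k^{m_1}}{\max\{S_k,h\}},\qquad
F^h=\frac{u^{m_1}}{\max\{m_2A_u,h\}}\qquad(x\in D),
\]
and extend both functions by zero for $x\notin D$. We make three
observations.
\begin{enumerate}
\item As $h\downarrow0$, $R_k^h\to R_k$ in $L^1(Q_T)$ uniformly in $k$.
This follows from $0\le R_k-R_k^h\le R_k\ind{\{S_k\le h\}}$ and
Lemma~\ref{lem:key}(a).
\item For fixed $h$, $R_k^h\to F^h$ boundedly and a.e., by
\eqref{eq:S}, \eqref{eq:compact} and \eqref{eq:consumed}.
In particular $\iint_{Q_T}F^h\le\|u_0\|_1$ by \eqref{eq:mass}.
\item As $h\downarrow0$, $F^h$ increases a.e. to $\mathcal F[u]$,
because $u=0$ a.e. on $\{A_u=0\}$. By monotone convergence,
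$\mathcal F[u]\in L^1(Q_T)$ and $F^h\to\mathcal F[u]$ in $L^1(Q_T)$.
\end{enumerate}
Together they show that $R_k\to\mathcal F[u]$ in $L^1(Q_T)$.
With \eqref{eq:compact}, this proves that $u$ is a weak solution of the
memory problem.

Let $w$ be any weak solution. Where $x\in D$ and $A_w>0$,
\[
\mathcal R_k[w]=\frac{w^{m_1}}{k^{-1}v_0^{-m_2}+m_2A_w}
\le\mathcal F[w],
\]
and elsewhere $\mathcal R_k[w]=0$ a.e.
By \eqref{eq:memory}, $w$ is therefore a subsolution of
\eqref{eq:scalar} for every $k$. Lemma~\ref{lem:comparison} gives
$w\le u_k$, and hence $w\le u$. So $u$ is the greatest weak solution.
In particular, it does not depend on the subsequence.

The choice $w=u$ shows that $u\le u_k$ a.e. As each $u_k$ is continuous,
this holds at every Lebesgue point of $u$, for all $k$ at once.
Thus, for a.e. $x$ and all $t$ and $k$, we have $A_u\le A_k$ and
$v_k\le V(x,kA_u)$. The last bound tends to zero wherever $A_u>0$.
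The assertion for $\delta\ge1$ is contained in Lemma~\ref{lem:lower}.
\end{proof}

\end{document}
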